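\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remnotation}[theorem]{Remark and Notation}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\fM}{\mathfrak M}
\newcommand{\uD}{\underline{\Delta}}
\newcommand{\kc}{\kappa^{(c)}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}

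\title[Relating c-freeness to infinitesimal freeness]
{Relating c-freeness to infinitesimal freeness: twisted traces,
nonlinear transforms, and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
F\'evrier, Mastnak, Nica and Szpojankowski constructed linear transformations
$\Delta^*$ which carry c-free cumulants to infinitesimal free cumulants,
provided the reference functional $\varphi$ is a trace. We extend their theorem
to a class of nonlinear transformations and to all twisted traces $\varphi$,
a class which includes the faithful normal states. The conclusion is still about
infinitesimal freeness in its usual sense. The hypothesis on $\varphi$ is
necessary, and no nonzero transformation works for every $\varphi$. Wherever the
covariance is nonzero, the new transformations account for all solutions of the
problem. One of them turns multivariate c-free multiplicative convolution into
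infinitesimal free multiplicative convolution. We also prove a converse to the
original result: a continuous family of maps which turns c-free additive
convolution into infinitesimal free additive convolution, consistently in the
number of variables, must come from the linear transformations $\Delta^*$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the ways of passing from c-free independence to
infinitesimal free independence. Its main results are
Theorem~\ref{thm:main}, which extends the main theorem of \cite{FMNS} beyond
traces and beyond linear transformations, and Theorem~\ref{thm:unique}, which
is a converse to the convolution theorem of \cite{FMNS}.

\subsection{Description of framework.}

Let $\varphi$ be a unital linear functional on a unital complex algebra. Both
notions of independence involve a second functional. For c-freeness \cite{BLS}
this is a functional $\chi$ with $\chi(1)=1$, and for infinitesimal freeness
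\cite{BS,FN} it is a functional $\varphi'$ with $\varphi'(1)=0$. In each case
independence means that the mixed free cumulants of $\varphi$ vanish, together
with the mixed values of one more family of cumulants. That family consists of
the c-free cumulants $\kc$ of $(\varphi,\chi)$ in the first case, and of the
infinitesimal free cumulants $\kappa'$ of $(\varphi,\varphi')$ in the second.

Belinschi and Shlyakhtenko \cite[Theorem 22]{BS} found a map
$\chi\mapsto\varphi'$ which links the two theories for one variable.
F\'evrier, Mastnak, Nica and Szpojankowski \cite{FMNS} extended it to several
variables, for tracial $\varphi$. What makes these results interesting is that
$\varphi'$ is computed from the Boolean cumulants $\beta_\chi$ of $\chi$ alone,
without knowing $\varphi$.

The closest later work is by Arizmendi, C\'ebron and Gilliers \cite{ACG}. They
allow a non-tracial $\varphi$, but replace infinitesimal freeness in the
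conclusion by \emph{cyclic freeness}, a different notion which agrees with it
in the tracial case. They also use a nonlinear transformation, the multivariate
inverse Markov--Krein transform (see also \cite{FH}). That transform is applied
to both $\chi$ and $\varphi$, so the resulting functional depends on $\varphi$.
Further links between the two theories, coming from random matrices, can be
found in \cite{CDG,CG,FH}.

\subsection{The maps $\Psi_k$: uniqueness, and a multiplicative analogue.}

Let $\cD(k)$ and $\cD'(k)$ be the sets of linear functionals on
$\bC\langle X_1,\ldots,X_k\rangle$ which send $1$ to $1$ and to $0$,
respectively. We give them the topology of convergence of moments. The c-free
and the infinitesimal free additive convolutions are denoted by $\boxplus_c$
and $\boxplus_B$. We are interested in maps $\Phi:\cD(k)\to\cD'(k)$ such that
\begin{equation}\label{eq:conv}
\begin{gathered}
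(\mu_1,\nu_1)\boxplus_c(\mu_2,\nu_2)=(\mu,\nu)\\
\Longrightarrow\quad
(\mu_1,\Phi(\nu_1))\boxplus_B(\mu_2,\Phi(\nu_2))=(\mu,\Phi(\nu)).
\end{gathered}
\end{equation}
To a linear map $\Delta:\bC^k\to\bC^k\otimes\bC^k$, written as
$\Delta e_i=\sum_{a,b}c_i^{ab}\,e_a\otimes e_b$, the paper \cite{FMNS} attaches
the map
\[
\Psi_\Delta(\nu)(X_{i_1}\cdots X_{i_n})=\sum_{m=1}^n\sum_{a,b}c_{i_m}^{ab}\,
\beta_\nu(X_b,X_{i_{m+1}},\ldots,X_{i_n},X_{i_1},\ldots,X_{i_{m-1}},X_a).
\]
It follows from \cite[Theorem 1.7]{FMNS} that $\Psi_\Delta$ satisfies
\eqref{eq:conv} whenever $\mu_1,\mu_2$ are tracial. The choice
$\Delta e_i=e_i\otimes e_i$ gives the map called $\Psi_k$ there, and $\Psi_1$ is
the map of \cite{BS}.

For $\nu\in\cD(k)$, define $\nu^+\in\cD(k+1)$ by
$\nu^+(P)=\nu(P(X_1,\ldots,X_k,0))$. We call a family of maps
$\Phi_k:\cD(k)\to\cD'(k)$, $k\ge1$, \emph{consistent} if $\Phi_{k+1}(\nu^+)$
always agrees with $\Phi_k(\nu)$ on $\bC\langle X_1,\ldots,X_k\rangle$. This is
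a weak requirement. It holds if the maps commute with taking marginals. It also
holds if they turn c-free products into infinitesimal free products, as the
$\Psi_k$ do by \cite[Theorem 1.3]{FMNS}.

\begin{theorem}\label{thm:unique}
Let $(\Phi_k)_{k\ge1}$ be a consistent family of continuous maps. Suppose that
each $\Phi_k$ satisfies \eqref{eq:conv} whenever $\mu_1,\mu_2$ are tracial.
Then for every $k$ there is a unique linear map
$\Delta:\bC^k\to\bC^k\otimes\bC^k$ such that $\Phi_k=\Psi_\Delta$.

In particular, if $\Phi_k(\nu)(X_i)=\nu(X_i^2)-\nu(X_i)^2$ for all $\nu$ and
$i$, then $\Phi_k=\Psi_k$.
\end{theorem}

So additive convolution leads only to maps which are linear in $\beta_\nu$.
Multiplicative convolution leads to a nonlinear one.

\begin{definition}\label{def:mult}
Let $\nu\in\cD(k)$ be such that $\nu(X_i)\ne0$ for all $i$. Given
$a_1,\ldots,a_n\in\{X_1,\ldots,X_k\}$, put $a_{s+n}=a_s$. We define
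$\Psi_k^\times(\nu)\in\cD'(k)$ by
\begin{equation}\label{eq:mult}
\Psi_k^\times(\nu)(a_1\cdots a_n)=\sum_{p=1}^n(-1)^{p-1}
\sum_{1\le s_1<\cdots<s_p\le n}\ \prod_{j=1}^p
\frac{\beta_\nu(a_{s_j},a_{s_j+1},\ldots,a_{s_{j+1}})}{\nu(a_{s_j})},
\end{equation}
where $s_{p+1}:=s_1+n$.
\end{definition}

Let $\boxtimes_c$ and $\boxtimes_B$ be the operations which give the
distributions of $(x_1y_1,\ldots,x_ky_k)$ when the tuples $(x_i)$ and $(y_i)$
are c-free, respectively infinitesimally free.

\begin{theorem}\label{thm:mult}
Let $\mu_1,\nu_1,\mu_2,\nu_2\in\cD(k)$. Suppose that $\mu_1,\mu_2$ are tracial
and that all first moments of $\nu_1,\nu_2$ are nonzero. If
$(\mu_1,\nu_1)\boxtimes_c(\mu_2,\nu_2)=(\mu,\nu)$, then the first moments of
$\nu$ are nonzero and
\[
(\mu_1,\Psi_k^\times(\nu_1))\boxtimes_B(\mu_2,\Psi_k^\times(\nu_2))
=(\mu,\Psi_k^\times(\nu)).
\]
\end{theorem}

\subsection{A twisted and nonlinear version of the transformation $\Delta^*$.}

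We now pass to the general setting of \cite{FMNS}, where the algebra is
replaced by a complex vector space $\cV$.

\begin{notation}\label{not:words}
(1) Let $\fM$ be the space of families $R=(R_n:\cV^n\to\bC)_{n\ge1}$ of
multilinear functionals. We write tuples as words $w=x_1\cdots x_n$, and $R(w)$
stands for $R_n(x_1,\ldots,x_n)$. The families $\varphi,\chi\in\fM$ which play
the role of moments are given the value $1$ on the empty word $\emptyset$.

(2) A set $S=\{s_1<\cdots<s_p\}\subseteq[n]:=\{1,\ldots,n\}$ determines the
subword $w_S=x_{s_1}\cdots x_{s_p}$ and a factorization
\[
w=w_0\,x_{s_1}\,w_1\,x_{s_2}\cdots x_{s_p}\,w_p .
\]
The possibly empty words $w_0,\ldots,w_p$ are the \emph{gaps} of $S$. The gaps
$w_1,\ldots,w_{p-1}$ are called \emph{inner}.

(3) A linear map $\sigma:\cV\to\cV$ acts on words letter by letter. We say that
$\varphi$ is \emph{$\sigma$-tracial} if $\varphi(xw)=\varphi(w\,\sigma(x))$ for
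every $x\in\cV$ and every word $w$, the empty one included.
\end{notation}

Traces correspond to $\sigma=\id$. By the KMS condition, every faithful normal
state on a von Neumann algebra is $\sigma$-tracial on its entire analytic
elements, where $\sigma$ is the value of the modular group at $-\mathrm i$.

\begin{definition}\label{def:Delta}
Let $\sigma:\cV\to\cV$ be linear, and let $\uD=(\Delta_p)_{p\ge1}$ be any
sequence of linear maps
$\Delta_p:\cV^{\otimes p}\to(\cV\otimes\cV)^{\otimes p}$. We define
$\uD^*_\sigma:\fM\to\fM$ by
\begin{equation}\label{eq:Delta}
\uD^*_\sigma(R)(w)=\sum_{\emptyset\ne S\subseteq[n]}\ \sum
\Bigl(\prod_{j=1}^{p-1}R(u_j\,w_j\,v_{j+1})\Bigr)\,
R\bigl(u_p\,w_p\,\sigma(w_0)\,v_1\bigr).
\end{equation}
Here $p=|S|$, and the second sum comes from an expansion
$\Delta_p(w_S)=\sum(v_1\otimes u_1)\otimes\cdots\otimes(v_p\otimes u_p)$.
\end{definition}

For $\sigma=\id$ and $\uD=(\Delta,0,0,\ldots)$ this is the transformation
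$\Delta^*$ of \cite{FMNS}. In that case part (1) of the next theorem is
\cite[Theorem 1.7]{FMNS}.

\begin{theorem}\label{thm:main}
Let $\sigma:\cV\to\cV$ be linear and let $\varphi\in\fM$.

(1) Suppose that $\varphi$ is $\sigma$-tracial. For any $\uD$ and any
$\chi\in\fM$, put $\varphi':=\uD^*_\sigma(\beta_\chi)$. Then the infinitesimal
free cumulants of $(\varphi,\varphi')$ and the c-free cumulants of
$(\varphi,\chi)$ satisfy
\[
\kappa'=\uD^*_\sigma(\kc).
\]

(2) Conversely, if $\dim\cV\ge2$ and this conclusion holds for all $\uD$ and
$\chi$, then $\varphi$ is $\sigma$-tracial.
\end{theorem}

We next ask whether other transformations could do better. Put
$\fM^\times=\{R\in\fM:R_2\ne0\}$. The bilinear parts of $\beta_\chi$ and of
$\kc$ are both equal to the covariance of $\chi$. We say that a map $T$ from
$\fM$ or from $\fM^\times$ to $\fM$ \emph{works for $\varphi$} if
$\varphi'=T(\beta_\chi)$ implies $\kappa'=T(\kc)$, for every $\chi$ with
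$\beta_\chi$ in the domain of $T$. No regularity of $T$ is assumed.

\begin{theorem}\label{thm:all}
(1) A map $T:\fM^\times\to\fM$ works for all $\sigma$-tracial $\varphi$ if and
only if it has the form $T(R)=\uD[R]^*_\sigma(R)$, where $R\mapsto\uD[R]$ takes
the same value at $\beta_\chi$ and at $\kc$ for every pair $(\varphi,\chi)$
with $\varphi$ $\sigma$-tracial and $\beta_\chi\in\fM^\times$.

(2) If $\dim\cV\ge2$, then the only map on $\fM$ or on $\fM^\times$ which works
for all $\varphi\in\fM$ is $T=0$.
\end{theorem}

Thus some hypothesis on $\varphi$ has to remain in Theorem~\ref{thm:main}.

Finally we turn to independence itself. Let $\cV=\bigoplus_i\cV_i$. A word is
\emph{mixed} if its letters lie in $\bigcup_i\cV_i$, but not all in one
$\cV_i$. We call $\uD$ \emph{adapted} if every $\Delta_p$ vanishes on mixed
words and maps $\cV_i^{\otimes p}$ into $(\cV_i\otimes\cV_i)^{\otimes p}$.

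\begin{theorem}\label{thm:free}
Suppose that $\sigma(\cV_i)\subseteq\cV_i$ for all $i$, that $\varphi$ is
$\sigma$-tracial, and that the $\cV_i$ are c-free with respect to
$(\varphi,\chi)$.

(1) For every adapted $\uD$, the $\cV_i$ are infinitesimally free with respect
to $(\varphi,\uD^*_\sigma(\beta_\chi))$.

(2) If the covariance of $\chi$ is nonzero on each $\cV_i$, then every
$\varphi'$ which makes the $\cV_i$ infinitesimally free is obtained in this way.
\end{theorem}

For comparison, when $\cV$ is finite-dimensional and $\chi$ is fixed, the
construction of \cite{FMNS} produces a finite-dimensional space of families
$\varphi'$, all of them tracial.

\subsection{Organization of the paper and some related remarks.}

Section~2 introduces four operators defined by sums over gaps, and Section~3
expresses the cumulants through them. Theorems~\ref{thm:main} and~\ref{thm:all}
are proved in Section~4. Products and convolutions, including
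Theorems~\ref{thm:free} and~\ref{thm:mult}, are treated in Section~5. The proof
of Theorem~\ref{thm:unique} occupies Sections~6 and~7. Its difficulty is that
only tracial $\mu_1,\mu_2$ are available as test objects. We do not know
whether consistency can be dropped from that theorem.

Several ingredients are borrowed. The passage from $\kc$ to $\beta_\chi$ is
viewed as a group action, following Ebrahimi-Fard and Patras \cite{EFP}. For
the description of this group by substitution in power series, and for its
pre-Lie product, see \cite{EFPTZ}. Twisting a cyclic derivative by the modular
group is an idea used by Nelson \cite{Ne} in non-tracial free transport. The
factorization in the proof of Theorem~\ref{thm:mult} is a multivariate relative
of the one-variable formulas for $\boxtimes_c$ in \cite{PW,CLS}.

\section{Combinatorial background}

Let $\widetilde\fM=\bC\oplus\fM$ be the space of families which also have a
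value at $\emptyset$. It is an algebra under
$(fg)(w)=\sum_{w=w'w''}f(w')g(w'')$. If $\cV=\bC^k$ and $z_1,\ldots,z_k$ are the
coordinate forms, then $\widetilde\fM$ is the algebra of non-commutative power
series in the $z_i$.

\begin{notation}\label{not:ops}
Let $h\in\widetilde\fM$ have $h(\emptyset)=1$. For $f\in\widetilde\fM$,
$g\in\fM$ and a word $w$ of length $n$, we put
\begin{align*}
(A_hf)(w)&=\sum_{S\subseteq[n]}f(w_S)\,h(w_0)h(w_1)\cdots h(w_p),\\
(C_hg)(w)&=\sum_{S\ni1,n}g(w_S)\,h(w_1)\cdots h(w_{p-1}),\\
(I_hg)(w)&=\sum_{S\ne\emptyset}g(w_S)\,h(w_1)\cdots h(w_{p-1})\,h(w_0w_p),\\
(I^\sigma_hg)(w)&=\sum_{S\ne\emptyset}g(w_S)\,h(w_1)\cdots h(w_{p-1})\,
h(w_p\,\sigma(w_0)).
\end{align*}
In the first sum, $S=\emptyset$ has the single gap $w$. For $R\in\fM$ and
$u,v\in\cV$, we define $R^{u,v}\in\widetilde\fM$ by $R^{u,v}(w)=R(uwv)$.
\end{notation}

\begin{remark}\label{rem:ops}
(1) In each sum $S=[n]$ contributes the identity operator, and the other terms
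evaluate $f$ or $g$ on shorter words. So the four operators are linear
bijections.

(2) The operator $C_h$ does not change $R_1$ or $R_2$, and
\begin{equation}\label{eq:CA}
(C_hR)^{u,v}=A_hR^{u,v}.
\end{equation}

(3) The value $(C_hC_{h'}g)(w)$ is a sum over pairs $S\subseteq S'$. If we fix
$S$ and sum over $S'$ separately in each of its gaps, we get
\begin{equation}\label{eq:CC}
C_hC_{h'}=C_{A_hh'}.
\end{equation}
\end{remark}

\section{Review of cumulant functionals}

Let $NC(n)$ be the set of non-crossing partitions of $[n]$, and let
$\mathrm{Int}(n)$ be the subset of interval partitions (see \cite{NS}). A block
is \emph{inner} if it lies between two elements of another block, and
\emph{outer} otherwise. The free, Boolean, c-free and infinitesimal free
cumulants are determined by the following equations, where $w$ has length $n$:
\begin{align*}
\varphi(w)&=\sum_{\pi\in NC(n)}\prod_{V\in\pi}\kappa_\varphi(w_V),\qquad
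\chi(w)=\sum_{\pi\in\mathrm{Int}(n)}\prod_{V\in\pi}\beta_\chi(w_V),\\
\chi(w)&=\sum_{\pi\in NC(n)}\ \prod_{V\text{ outer}}\kc(w_V)
\prod_{V\text{ inner}}\kappa_\varphi(w_V),\\
\varphi'(w)&=\sum_{\pi\in NC(n)}\ \sum_{S\in\pi}\kappa'(w_S)
\prod_{V\in\pi,\ V\ne S}\kappa_\varphi(w_V).
\end{align*}

The subspaces $\cV_i$ are \emph{c-free} if $\kappa_\varphi$ and $\kc$ vanish on
mixed words. They are \emph{infinitesimally free} if $\kappa_\varphi$ and
$\kappa'$ do. By \cite{BLS,FN}, this is the usual independence of the
subalgebras which they generate in the tensor algebra of $\cV$.

For $\cV=\bC^k$, we identify $\cD(k)$ and $\cD'(k)$ with $\fM$ by listing
moments. The operation $\boxplus_c$ adds the pairs $(\kappa_\varphi,\kc)$, and
$\boxplus_B$ adds the pairs $(\kappa_\varphi,\kappa')$.

The next lemma rewrites known formulas. For the first one see, for instance,
\cite{EFP} or \cite[Section 2]{CLS}.

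\begin{lemma}\label{lem:cum}
One has $\beta_\chi=C_\varphi\kc$ and $\varphi'=I_\varphi\kappa'$.
Consequently, a map $T$ works for $\varphi$ if and only if
$T\circ C_\varphi=I_\varphi\circ T$.
\end{lemma}

\begin{proof}
The convex hulls of the outer blocks of $\pi\in NC(n)$ form an interval
partition. Group the terms of the equation for $\kc$ by this partition. The
uniqueness of Boolean cumulants then shows that $\beta_\chi(w)$ is the sum of
the terms where $1$ and $n$ lie in one block $S$. For fixed $S$, the other
blocks form arbitrary non-crossing partitions of the inner gaps. Summing over
them gives $\varphi(w_1)\cdots\varphi(w_{p-1})$.

In the equation for $\kappa'$, fix the distinguished block $S$. The other
blocks form arbitrary non-crossing partitions of $w_1,\ldots,w_{p-1}$ and of
the concatenation $w_0w_p$. This gives the second formula.

The last assertion follows because $I_\varphi$ is injective and $\kc$ runs
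through all of $\fM$ when $\chi$ does.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:all}}

\begin{proposition}\label{prop:key}
If $\varphi(\sigma(w))=\varphi(w)$ for all $w$, then
$\uD^*_\sigma\circ C_\varphi=I^\sigma_\varphi\circ\uD^*_\sigma$.
\end{proposition}

\begin{proof}
Fix $R\in\fM$ and a word $w$. In the formula \eqref{eq:Delta} for
$\uD^*_\sigma(C_\varphi R)(w)$, fix $S$ and one simple tensor from the
expansion of $\Delta_p(w_S)$. By \eqref{eq:CA}, the corresponding term is
\[
\Bigl(\prod_{j=1}^{p-1}(A_\varphi R^{u_j,v_{j+1}})(w_j)\Bigr)\,
(A_\varphi R^{u_p,v_1})\bigl(w_p\,\sigma(w_0)\bigr).
\]
To expand the operators $A_\varphi$, we select a subset of positions in each
gap of $S$. This amounts to choosing a set $S'$ with
$S\subseteq S'\subseteq[n]$. Let $w'_0,\ldots,w'_q$ be the gaps of $S'$ in $w$.

The factors involving $R$ make up the term of $\uD^*_\sigma(R)(w_{S'})$ which is
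indexed by $S$ and by the chosen simple tensor. The factors involving $\varphi$
are of three kinds:
\begin{itemize}
\item $\varphi(w'_j)$, for each inner gap of $S'$ to the right of $\min S$;
\item $\varphi(\sigma(w'_j))=\varphi(w'_j)$, for each inner gap of $S'$ to the
left of $\min S$;
\item $\varphi(w'_q\,\sigma(w'_0))$, from the gap in which $w_p$ meets
$\sigma(w_0)$.
\end{itemize}
Their product depends only on $S'$. Summing first over $S\subseteq S'$ and over
the simple tensors, we obtain
\[
\sum_{S'\ne\emptyset}\uD^*_\sigma(R)(w_{S'})\,
\varphi(w'_1)\cdots\varphi(w'_{q-1})\,\varphi(w'_q\,\sigma(w'_0)).
\]
This is $(I^\sigma_\varphi\uD^*_\sigma(R))(w)$.
\end{proof}

\begin{remark}
For $\sigma=\id$ the proposition holds for every $\varphi$. On tracial
families, $I^{\id}_\varphi$ is the moment--cumulant map of cyclic freeness. The
case $\sigma=\id$, $\uD=(\Delta,0,\ldots)$ therefore corresponds to the
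extension of \cite{FMNS} given in \cite{ACG}.
\end{remark}

\begin{remnotation}\label{rem:slice}
Given $u,v\in\cV$ and $g\in\fM$, define $\uD^g$ by
$\Delta^g_p(w)=g(w)\,(v\otimes u)^{\otimes p}$. If $R(uv)=1$, then comparing
\eqref{eq:Delta} with Notation~\ref{not:ops} gives
\begin{equation}\label{eq:slice}
(\uD^g)^*_\sigma(R)=I^\sigma_{R^{u,v}}\,g .
\end{equation}
For such an $R$, the map $g\mapsto(\uD^g)^*_\sigma(R)$ is thus a bijection of
$\fM$.
\end{remnotation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Iterating the definition of $\sigma$-traciality gives
$\varphi(ab)=\varphi(b\,\sigma(a))$ for all words $a,b$. Hence
$I^\sigma_\varphi=I_\varphi$. Taking $b=\emptyset$ shows that $\varphi$ is
$\sigma$-invariant. It remains to combine Proposition~\ref{prop:key} with
Lemma~\ref{lem:cum}.

(2) Take $u,v\in\cV$ and $R\in\fM$ such that $R(uv)=1$ and $R_n=0$ for $n\ne2$.
Then $R^{u,v}=1$ and $(C_\varphi R)^{u,v}=\varphi$. By \eqref{eq:slice}, the
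hypothesis applied to $\uD^g$ says that $I^\sigma_\varphi g=I_\varphi g$.

Put $D(a,b)=\varphi(b\,\sigma(a))-\varphi(ab)$. Grouping the sets $S$ by their
convex hulls, we find that
\[
\sum_{w=amb,\ m\ne\emptyset}D(a,b)\,(C_\varphi g)(m)=0
\]
for all $w$ and $g$. Fix a basis of $\cV$, and let $e\ne e'$ be two of its
vectors. Let $a,b$ be words in this basis, of total length $N$, and put
$m=e^{N+1}(e')^{N+1}$. Since $m$ cannot overlap itself, it occurs exactly once
in $w=amb$. Choose $g$ such that $C_\varphi g$ is $1$ on $m$ and $0$ on all
other basis words. The displayed equation then reads $D(a,b)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
(1) The stated form is sufficient by Theorem~\ref{thm:main}. For the converse,
choose for each nonzero bilinear form on $\cV$ a pair $(u,v)$ on which it has
the value $1$. Given $R\in\fM^\times$, use the pair chosen for $R_2$. By
Remark~\ref{rem:slice} there is a unique $g=g[R]$ with
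$T(R)=(\uD^g)^*_\sigma(R)$. Put $\uD[R]=\uD^g$.

Let $\varphi$ be $\sigma$-tracial. The family $C_\varphi R$ has the same
bilinear part as $R$, hence the same pair $(u,v)$. Moreover,
\[
T(C_\varphi R)=I_\varphi T(R)=I_\varphi(\uD^g)^*_\sigma(R)
=(\uD^g)^*_\sigma(C_\varphi R).
\]
By uniqueness, $\uD[C_\varphi R]=\uD[R]$.

(2) Let $g=T(R)$. Lemma~\ref{lem:cum} and \eqref{eq:CC} give
\begin{equation}\label{eq:II}
I_\varphi I_\psi\,g=I_{A_\varphi\psi}\,g\qquad\text{for all }\varphi,\psi .
\end{equation}
Choose linear forms $z,y$ and vectors $e,e'$ with $z(e)=y(e')=1$ and
$z(e')=y(e)=0$. Take $\varphi=1+\lambda z^2$ and $\psi=1+\lambda'y$, so that
\[
A_\varphi\psi=1+\lambda z^2+\lambda'y+\lambda\lambda'(z^2y+yz^2)+O(\lambda^2).
\]
We compare the coefficients of $\lambda\lambda'$ in \eqref{eq:II}. The terms in
which $y$ or $z^2$ is placed between two arguments of $g$ are the same on both
sides. The remaining terms on the left are
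\[
yz^2g+gz^2y+z^2(yg+gy)+z(yg+gy)z+(yg+gy)z^2,
\]
and those on the right are
\[
z^2yg+z^2gy+zgzy+gz^2y+yz^2g+yzgz+ygz^2+gyz^2 .
\]
Hence $zygz+zgyz-zgzy-yzgz=0$. Evaluating on a word $e'\,e\,w\,e$ gives
$g(w)=0$.
\end{proof}

\section{Free products and convolutions}

\subsection{Free products and the proof of Theorem \ref{thm:free}.}

\begin{proof}[Proof of Theorem \ref{thm:free}]
(1) Consider a nonzero term of $\uD^*_\sigma(\kc)(w)$, where the letters of $w$
lie in $\bigcup_i\cV_i$. Since $\uD$ is adapted, the letters of $w_S$ lie in a
single $\cV_i$, and we may take all $u_j,v_j$ in this $\cV_i$. The family $\kc$
vanishes on mixed words, and $\sigma$ preserves each summand of $\cV$. Hence the
letters of all the gaps lie in $\cV_i$ too. So $\uD^*_\sigma(\kc)$ vanishes on
mixed words, and by Theorem~\ref{thm:main} this family is $\kappa'$.

(2) Let $\kappa'$ be the infinitesimal free cumulants of $(\varphi,\varphi')$.
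Remark~\ref{rem:slice}, applied on $\cV_i$, gives a sequence of maps whose
transformation sends $\kc|_{\cV_i}$ to $\kappa'|_{\cV_i}$. These sequences
combine into an adapted $\uD$. The families $\uD^*_\sigma(\kc)$ and $\kappa'$
agree on each $\cV_i$ and vanish on mixed words, so they are equal. Therefore
$\varphi'=I_\varphi\uD^*_\sigma(\kc)=\uD^*_\sigma(\beta_\chi)$.
\end{proof}

\begin{remark}
Let $\varphi$ be a faithful normal state on a von Neumann algebra $\cM$ which
is generated by free von Neumann subalgebras $\cM_j$. Then the modular group of
$\varphi$ leaves each $\cM_j$ invariant \cite{Dy}. Let $\cV_j$ be the algebra of
entire analytic elements of $\cM_j$, let $\cV$ be the external direct sum of the
$\cV_j$, and compute moments by multiplying in $\cM$. Theorem~\ref{thm:free}
then applies to every $\chi$ for which the $\cM_j$ are c-free, with $\sigma$ the
value of the modular group at $-\mathrm i$. As in \cite{FMNS}, the resulting
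$\varphi'$ is a functional on the tensor algebra of $\cV$.
\end{remark}

\subsection{Additive convolution.}

\begin{corollary}
Let $\cV=\bC^k$ and $\uD=(\Delta,0,0,\ldots)$. Then
$\Phi(\nu)=\uD^*_\sigma(\beta_\nu)$ satisfies \eqref{eq:conv} whenever
$\mu_1,\mu_2$ are $\sigma$-tracial.
\end{corollary}

\begin{proof}
The set $NC(n)$ is invariant under rotation. By induction on $n$, a family is
therefore $\sigma$-tracial if and only if its free cumulants are. Hence
$\mu=\mu_1\boxplus\mu_2$ is $\sigma$-tracial. Now apply Theorem~\ref{thm:main}
to the three pairs in \eqref{eq:conv}, and use that $\uD^*_\sigma$ is linear.
\end{proof}

For example, let $\sigma e_i=\lambda_ie_i$ and $\Delta e_i=e_i\otimes e_i$. The
non-tracial version of $\Psi_k$ is then
\[
\Phi(\nu)(X_{i_1}\cdots X_{i_n})=\sum_{m=1}^n
\lambda_{i_1}\cdots\lambda_{i_{m-1}}\,
\beta_\nu(X_{i_m},\ldots,X_{i_n},X_{i_1},\ldots,X_{i_m}).
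\]

\subsection{Multiplicative convolution and the proof of Theorem \ref{thm:mult}.}

We use the standard formula for Boolean cumulants with products as entries
(see \cite[Section 2]{CLS}). It states that $\beta(b_1c_1,\ldots,b_mc_m)$ is the
sum of the products $\prod_{V\in\pi}\beta((b_1,c_1,\ldots,b_m,c_m)_V)$, taken
over the interval partitions $\pi$ of $[2m]$ all of whose cuts separate some
$b_j$ from $c_j$.

\begin{proof}[Proof of Theorem \ref{thm:mult}]
Let $(\widetilde\mu,\widetilde\nu)$ be the c-free product of the two given
pairs, on the variables $X_1,\ldots,X_k,Y_1,\ldots,Y_k$. Then $\widetilde\mu$ is
tracial. Write $\beta=\beta_{\widetilde\nu}$. By Lemma~\ref{lem:cum}, $\beta$
vanishes on every word which begins with an $X$ and ends with a $Y$, or the
other way round. In particular $\nu(X_i)=\nu_1(X_i)\nu_2(X_i)\ne0$.

It also follows that, in the sum \eqref{eq:mult} for
$\Psi^\times_{2k}(\widetilde\nu)$, a term vanishes unless
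$a_{s_1},\ldots,a_{s_p}$ are all $X$'s or all $Y$'s. Thus
$\Psi^\times_{2k}(\widetilde\nu)=\uD^*_{\id}(\beta)$, where $\uD$ is the adapted
sequence given on non-mixed words in the variables by
\[
\Delta_p(b_1\cdots b_p)=
\frac{(-1)^{p-1}}{\widetilde\nu(b_1)\cdots\widetilde\nu(b_p)}\,
(b_1\otimes b_1)\otimes\cdots\otimes(b_p\otimes b_p).
\]
By Theorem~\ref{thm:free}, $(\widetilde\mu,\Psi^\times_{2k}(\widetilde\nu))$ is
the infinitesimal free product of its two marginals, which are the pairs
$(\mu_j,\Psi^\times_k(\nu_j))$. It remains to prove that
\begin{equation}\label{eq:goal}
\Psi^\times_k(\nu)(X_{i_1}\cdots X_{i_n})=
\Psi^\times_{2k}(\widetilde\nu)(X_{i_1}Y_{i_1}\cdots X_{i_n}Y_{i_n}).
\end{equation}

Put $b_s=X_{i_s}$ and $c_s=Y_{i_s}$, extended with period $n$. Define upper
triangular $2n\times2n$ matrices $H,H_1,H_2$ by setting, for $s\le t$,
\begin{align*}
H(s,t)&=\beta(b_sc_s,\ldots,b_tc_t),\\
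H_1(s,t)&=\beta(b_s,c_s,\ldots,c_{t-1},b_t),\\
H_2(s,t)&=\beta(c_s,b_{s+1},\ldots,b_t,c_t).
\end{align*}
Apply the formula for products as entries to $H(s,t)$. A partition with no cut,
or with at least two cuts, has a block on which $\beta$ vanishes. The
partitions with one cut give $H=H_1H_2$.

By periodicity, these matrices have the block forms
$\left(\begin{smallmatrix}P&Q\\0&P\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}P_j&Q_j\\0&P_j\end{smallmatrix}\right)$, with
invertible diagonal blocks. Hence $P=P_1P_2$ and $Q=P_1Q_2+Q_1P_2$, so that
\begin{equation}\label{eq:trace}
\Tr(P^{-1}Q)=\Tr(P_1^{-1}Q_1)+\Tr(P_2^{-1}Q_2).
\end{equation}
The inverse of an invertible upper triangular matrix is given by
\[
P^{-1}(s,t)=\sum_{p\ge1}\ \sum_{s=s_1<\cdots<s_p=t}(-1)^{p-1}\,
\frac{P(s_1,s_2)\cdots P(s_{p-1},s_p)}{P(s_1,s_1)\cdots P(s_p,s_p)} .
\]
Since $Q(s_p,s_1)=H(s_p,s_1+n)$, the left side of \eqref{eq:trace} is the left
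side of \eqref{eq:goal}. In the same way, the two traces on the right of
\eqref{eq:trace} are the contributions to the right side of \eqref{eq:goal}
from the sets of $X$-positions and from the sets of $Y$-positions.
\end{proof}

\section{Insertion of cyclic polynomials}

This section prepares the proof of Theorem~\ref{thm:unique}. We work in the
algebra $\cP=\bC\langle z_1,\ldots,z_n\rangle\subseteq\widetilde\fM$, where
$\cV=\bC^n$. The $z_i$ are now called \emph{letters}, and $\langle f,g\rangle$
is the coefficient of the monomial $g$ in $f$.

\begin{remnotation}\label{not:insert}
(1) A polynomial is \emph{cyclic} if it is tracial and has no constant term.
For a monomial $b$ of length $m\ge1$, let $\cyc(b)$ be the sum of its $m$
rotations, and extend $\cyc$ linearly.

(2) On monomials $f=y_1\cdots y_r$ and $g=g_1\cdots g_p$, the operators of
Section~2 are
\[
A_Mf=My_1M\cdots y_rM,\qquad
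I_Mg=\sum_{v,v'}\langle M,vv'\rangle\,v\,g_1Mg_2\cdots Mg_p\,v',
\]
where $v,v'$ run over monomials. For $a$ without constant term, the derivatives
of $A_{1+\lambda a}$ and $I_{1+\lambda a}$ at $\lambda=0$ are
\[
N_af=\sum_{f=f'f''}f'af'',\qquad
J_ag=\sum_{\substack{g=g'g''\\ g',g''\ne1}}g'ag''
+\sum_{v,v'}\langle a,vv'\rangle\,vgv'.
\]

(3) Insertions at two different places commute. This gives the pre-Lie identity
\begin{equation}\label{eq:prelie}
[N_a,N_b]=N_{N_ab-N_ba}.
\end{equation}

(4) If $a$ and $c$ are cyclic, then so is $J_ac$. Indeed, draw a monomial $w$
on a circle. Then $\langle J_ac,w\rangle$ is the sum, over all nonempty proper
arcs, of the coefficient of the arc in $a$ times that of the complementary arc
in $c$.

(5) Fix a letter $\xi$. We let $\bC[s,t]$ act on $\cP$ by
$s^it^j\cdot a=\xi^ia\,\xi^j$. For $\phi\in\bC[x]$ put
\[
\widehat\phi(s,t)=\frac{s\phi(s)-t\phi(t)}{s-t}.
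\]
For $\phi=x^k$ this is $h_k:=s^k+s^{k-1}t+\cdots+t^k$. Thus
$N_a\phi(\xi)=\widehat\phi\cdot a$.

(6) Let $f=y_1\cdots y_r$ be a monomial which does not contain $\xi$. We define
an injective linear map $F\mapsto F[f]$ from $\bC[t_0,\ldots,t_r]$ to $\cP$ by
\[
(t_0^{k_0}\cdots t_r^{k_r})[f]=\xi^{k_0}y_1\xi^{k_1}\cdots y_r\xi^{k_r}.
\]

(7) For a letter $u\ne\xi$, let $\cC_u$ be the space of cyclic polynomials all
of whose monomials contain $u$. Let $\cI_u$ be the span of the products
$N_{a_1}\cdots N_{a_l}$ in which all the $a_i$ are cyclic and at least one of
them lies in $\cC_u$.
\end{remnotation}

\begin{lemma}\label{lem:sym}
If $c\in\cC_u$ and $m\in\bC[s,t]$ is symmetric, then $N_{m\cdot c}\in\cI_u$.
\end{lemma}

\begin{proof}
Let $\cS$ be the space of symmetric polynomials $m$ such that
$N_{m\cdot c}\in\cI_u$ for all $c\in\cC_u$. It contains $1$. Put
$\partial_k=s^{k+1}\partial_s+t^{k+1}\partial_t$. The definitions give
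\begin{align*}
N_{\xi^k}(m\cdot c)&=(\partial_km)\cdot c+m\cdot N_{\xi^k}c,\\
N_{\xi^k}c&=J_{\xi^k}c+(s^k+t^k-h_k)\cdot c,\\
N_{m\cdot c}\,\xi^k&=h_km\cdot c .
\end{align*}
So by \eqref{eq:prelie},
\[
[N_{\xi^k},N_{m\cdot c}]=N_{m\cdot J_{\xi^k}c}+N_{(\theta_km)\cdot c},
\qquad\text{where }\theta_k:=\partial_k+s^k+t^k-2h_k .
\]
Since $J_{\xi^k}c\in\cC_u$, the space $\cS$ is stable under all $\theta_k$. In
particular it is stable under
\[
\theta_1=\partial_1-s-t\qquad\text{and}\qquad
\theta_2=\partial_2-s^2-t^2-2st .
\]

By induction on the degree, it suffices to show that the images of symmetric
polynomials under $\theta_1$ and $\theta_2$ span the symmetric forms of each
degree $D\ge1$. Let $\ell$ be a functional on these forms which vanishes on the
images. Extend it to all forms of degree $D$ by symmetrization, and put
$\ell_a=\ell(s^at^{D-a})=\ell_{D-a}$. Applying $\ell$ to
$\theta_1(s^at^{D-1-a})$ and to $\theta_2(t^{D-2})$ gives
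\begin{align*}
(a-1)\ell_{a+1}+(D-2-a)\ell_a&=0\qquad(0\le a\le D-1),\\
\ell_2+2\ell_1-(D-3)\ell_0&=0\qquad(D\ge2).
\end{align*}
We check that $\ell=0$ in each case.
\begin{itemize}
\item For $D=1$ we get $\ell_1=-\ell_0$, while $\ell_1=\ell_0$ by symmetry.
\item For $D=2$ we get $\ell_1=0$ and $\ell_2=-\ell_0$, while $\ell_2=\ell_0$.
\item For $D=3$ we get $\ell_1=\ell_0$ and $\ell_2=-2\ell_1$, while
$\ell_2=\ell_1$ and $\ell_3=\ell_0$.
\item For $D\ge4$, the cases $a=1$ and $a=0$ give $\ell_1=\ell_0=0$. The second
relation gives $\ell_2=0$, and the cases $a\ge2$ give the rest.\qedhere
\end{itemize}
\end{proof}

The next lemma isolates one rotation and one place of insertion.

\begin{definition}
Let $0\le i<j\le r$. A polynomial $G\in\bC[t_0,\ldots,t_r]$ is
\emph{$(i,j)$-balanced} if it is symmetric in $t_i,t_j$ and
\[
t_i\,G|_{t_l=t_i}=t_j\,G|_{t_l=t_j}\qquad\text{for every }l\ne i,j .
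\]
\end{definition}

\begin{lemma}\label{lem:bal}
Let $f=y_1\cdots y_r$ be a monomial without $\xi$, let $G$ be $(i,j)$-balanced,
and let $u$ be one of the letters $y_{i+1},\ldots,y_j$. Then $G[f]$ lies in the
span of $\cI_u\cP$. If $(i,j)=(0,r)$, then $G[f]\in\cI_u1$.
\end{lemma}

\begin{proof}
First consider a product $G=m(t_i,t_j)\prod_{l\ne i,j}\phi_l(t_l)$ with $m$
symmetric, not necessarily balanced. Put
\begin{align*}
b&=y_{i+1}\phi_{i+1}(\xi)\cdots\phi_{j-1}(\xi)\,y_j,\\
f'&=\phi_0(\xi)\,y_1\cdots\phi_{i-1}(\xi)\,y_i,\qquad
f''=y_{j+1}\phi_{j+1}(\xi)\cdots y_r\phi_r(\xi),
\end{align*}
with $f'=1$ if $i=0$, and $f''=1$ if $j=r$. Define
\[
\Theta(G)=N_{m\cdot\cyc(b)}(f'f'').
\]
This extends linearly to all $G$ which are symmetric in $t_i,t_j$. By
Lemma~\ref{lem:sym}, $\Theta(G)$ lies in the span of $\cI_u\cP$, and it lies in
$\cI_u1$ when $(i,j)=(0,r)$.

We expand $\Theta(G)$ over the rotations of $b$ and the places of insertion.
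The trivial rotation, inserted between $f'$ and $f''$, gives $G[f]$. The other
choices are grouped as follows.
\begin{itemize}
\item For $i<l<j$, the rotations which cut $b$ between $y_l$ and $y_{l+1}$ add
up to
\[
\widehat{\phi_l}\cdot\bigl(y_{l+1}\phi_{l+1}(\xi)\cdots y_j\,
y_{i+1}\cdots\phi_{l-1}(\xi)\,y_l\bigr).
\]
\item For $l<i$ or $l>j$, the insertions of a polynomial $a$ inside or next to
$\phi_l(\xi)$ add up to replacing $\phi_l(\xi)$ by $\widehat{\phi_l}\cdot a$.
\end{itemize}
So each of the remaining groups of terms depends on $G$ only through one of the
polynomials
\[
\widehat G_l:=m(t_i,t_j)\,\widehat{\phi_l}(t_i,t_j)
\prod_{l'\ne i,j,l}\phi_{l'}(t_{l'})
=\frac{t_iG|_{t_l=t_i}-t_jG|_{t_l=t_j}}{t_i-t_j},
\]
and the dependence is linear. Hence there are linear maps $\Theta_l$ such that
\[
\Theta(G)=G[f]+\sum_{l\ne i,j}\Theta_l(\widehat G_l)
\]
for all $G$ symmetric in $t_i,t_j$. If $G$ is balanced, then every
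$\widehat G_l$ is zero.
\end{proof}

\begin{remnotation}\label{not:GB}
For $B\subseteq\{0,\ldots,r\}$ with $|B|\ge2$, put
\[
\phi_B(x)=\frac1x\Bigl(\prod_{b\in B}t_b-\prod_{b\in B}(t_b-x)\Bigr),\qquad
G_B=\prod_{\substack{b,b'\in B\\ b<b'}}(t_b-t_{b'})^2\,
\prod_{l\notin B}\phi_B(t_l).
\]

(1) The polynomial $G_B$ is $(i,j)$-balanced for all $i<j$ in $B$. Indeed, for
$l\in B$ both sides of the required equation vanish. For $l\notin B$ the
equation follows from $t_i\phi_B(t_i)=\prod_{b\in B}t_b=t_j\phi_B(t_j)$.

(2) Suppose that $\omega\in\bC^{r+1}$ has $p$ distinct positive coordinates,
where $1\le p\le r$, and that its other coordinates are $0$. Let $|B|=p+1$. If
$B$ contains two zero coordinates of $\omega$, then $G_B(\omega)=0$. Otherwise
$B$ consists of the $p$ positive coordinates and one zero coordinate. Then
$\phi_B(0)$ is the product of the positive coordinates, so $G_B(\omega)>0$.
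\end{remnotation}

\section{Proof of Theorem \ref{thm:unique}}

We keep the notation of Section~6.

\begin{definition}
An \emph{intertwiner of degree $d\in\mathbb Z$} is a linear map
$E:\cP\to\cP\cap\fM$ which raises degrees by $d$ and satisfies
$EA_{1+a}=I_{1+a}E$ for all cyclic $a$.
\end{definition}

Such a map also satisfies $EN_a=J_aE$ for all cyclic $a$. If $d\le0$, then
$E1=0$, since the values of $E$ have no constant term.

\begin{proposition}\label{prop:rigid}
Let $E$ be an intertwiner of degree $d$. If $d=1$, assume also that $E1=0$.
Then $E$ vanishes on the homogeneous polynomials of degree $r$ whenever
$n\ge2r+d+2$.
\end{proposition}

\begin{proof}
Let $f=y_1\cdots y_r$ and $g$ be monomials, where $g$ has length $p=r+d\ge1$.
Put $q=r+1-p=1-d$. We use the following terms.
\begin{itemize}
\item A letter is \emph{spare} if it occurs in neither $f$ nor $g$.
\item A position $i\in[r]$ is \emph{marked} if $y_i$ does not occur in $g$.
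\item The \emph{pieces} are the intervals obtained by cutting $\{0,\ldots,r\}$
between $i-1$ and $i$ for every marked $i$.
\end{itemize}
Let $\xi$ be a spare letter. For $F\in\bC[t_0,\ldots,t_r]$, let $\Lambda(F)$ be
the part of $E(F[f])$ formed by the monomials which become $g$ when all the
$\xi$'s are erased.

\medskip
\emph{Step 1. Suppose that $\gamma:=\langle Ef,g\rangle\ne0$. Then $q\ge0$.
Moreover, a symmetric $F$ with $\Lambda(F)=0$ vanishes at every point which has
at most $p$ nonzero coordinates.}

Let $M\in\bC[x]$ have $M(0)=1$. Then $M(\xi)-1$ is cyclic, so
$EA_{M(\xi)}f=I_{M(\xi)}Ef$. The operator $I_{M(\xi)}$ only inserts $\xi$'s, and
$g$ is the only monomial of length $p$ which becomes $g$ upon erasing them.
Therefore
\[
\Lambda\bigl(M(t_0)\cdots M(t_r)\bigr)=
\gamma\,\bigl(\widehat M(t_0,t_p)\,M(t_1)\cdots M(t_{p-1})\bigr)[g].
\]
For $M=1+\lambda x$, the left side has degree at most $r+1$ in $\lambda$, and
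the right side has degree exactly $p$. Thus $q\ge0$.

By polarization, the products $M(t_0)\cdots M(t_r)$ with $M(0)=1$ span the
symmetric polynomials. So for every symmetric $F$ we have
$\Lambda(F)=\gamma F^\flat[g]$, where
\[
F^\flat=\frac{t_0F(t_0,t_1,\ldots,t_{p-1},0,\ldots,0)
-t_pF(t_p,t_1,\ldots,t_{p-1},0,\ldots,0)}{t_0-t_p}.
\]
If $\Lambda(F)=0$, then $F^\flat=0$. Setting $t_p=0$ gives
$F(t_0,\ldots,t_{p-1},0,\ldots,0)=0$.

\medskip
\emph{Step 2. If $B$ meets two pieces, then $\Lambda(G_B)=0$. The same holds for
$B=\{0,\ldots,r\}$, provided that $r\ge1$ and $E1=0$.}

Choose $i<j$ in $B$ from different pieces. One of the letters
$y_{i+1},\ldots,y_j$, say $u$, does not occur in $g$. By Lemma~\ref{lem:bal},
$E(G_B[f])$ is a linear combination of polynomials $J_{a_1}\cdots J_{a_l}Ef'$ in
which some $a_i$ lies in $\cC_u$. All their monomials contain $u$, so
$\Lambda(G_B)=0$. For $B=\{0,\ldots,r\}$ we use $(i,j)=(0,r)$ and any letter $u$
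of $f$. Then we may take $f'=1$, so $E(G_B[f])=0$.

\medskip
\emph{Step 3. If there is a spare letter, and if either $q\le1$ or every piece
has at most $p$ elements, then $\langle Ef,g\rangle=0$.}

Suppose not. By Step~1 we have $q\ge0$, that is, $d\le1$. Hence $E1=0$ and
$r\ge1$.

If $q\le1$, take $F=G_{\{0,\ldots,r\}}=\prod_{i<j}(t_i-t_j)^2$. If $q\ge2$, take
$F=\sum_{|B|=p+1}G_B$, and note that each of these sets $B$ meets two pieces. In
both cases $F$ is symmetric, and $\Lambda(F)=0$ by Step~2. But $F$ is positive
at a point with $p$ distinct positive coordinates and $q$ zero coordinates
(see Remark~\ref{not:GB}(2)). This contradicts Step~1.

\medskip
\emph{Step 4. If the letters of $f$ are distinct and there are two spare
letters, then $\langle Ef,g\rangle=0$.}

Suppose not. By Step~3, we have $q\ge2$ and some piece $B_0$ has more than $p$
elements. At most $p$ positions of $f$ are unmarked. So exactly $p$ are
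unmarked, $|B_0|=p+1$, and all the other pieces are singletons.

We claim that $\Lambda(F)=0$ if $F$ is a monomial involving some $t_l$ with
$l\notin B_0$. Let $g'$ be a monomial of length $p'=p+\deg F$ which becomes $g$
when the $\xi$'s are erased. It contains $\xi$. Relative to $g'$, the monomial
$F[f]$ has exactly $p'$ unmarked positions. They are not all consecutive,
because a marked position separates the $\xi$'s coming from $t_l$ from the
unmarked letters of $f$. So every piece for the pair $(F[f],g')$ has at most
$p'$ elements. Step~3, with the second spare letter, gives
$\langle E(F[f]),g'\rangle=0$. This proves the claim.

Thus $\Lambda(F)$ depends only on the polynomial $F^\circ$ obtained from $F$ by
setting $t_l=0$ for all $l\notin B_0$. Put
\[
H=\sum_{|B|=p+1,\ B\ne B_0}G_B .
\]
Each $B$ in this sum meets two pieces, so $\Lambda(H)=0$. The polynomial
$H^\circ$ is symmetric in the variables indexed by $B_0$. Hence
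$H^\circ=F^\circ$ for some symmetric $F\in\bC[t_0,\ldots,t_r]$, and
$\Lambda(F)=0$.

Let $\omega$ have $p$ distinct positive coordinates, all indexed by elements of
$B_0$, and zeros elsewhere. By Remark~\ref{not:GB}(2), exactly $q-1\ge1$ terms
of $H(\omega)$ are nonzero, and they are positive. So $F(\omega)=H(\omega)>0$,
which contradicts Step~1.

\medskip
\emph{Step 5. Conclusion.}
Suppose that $E$ is nonzero in degree $r$, so that $p=r+d\ge1$ and $n\ge r$.
Linearly independent $r$-tuples of linear forms are dense among all $r$-tuples.
So $E(y_1\cdots y_r)\ne0$ for some linearly independent $y_1,\ldots,y_r$. The
operators $A_M,I_M$ and the notion of a cyclic polynomial do not depend on a
basis. We may therefore assume that $y_1,\ldots,y_r$ are distinct letters.
Choose $g$ with $\langle E(y_1\cdots y_r),g\rangle\ne0$. Since $n\ge r+p+2$,
there are two spare letters. This contradicts Step~4.
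\end{proof}

\begin{lemma}\label{lem:fixed}
Let $\cV=\bC^k$. If $g\in\fM$ satisfies $I_{1+\lambda z_1}g=g$ for all
$\lambda\in\bC$, then $g=0$.
\end{lemma}

\begin{proof}
We have $J_{z_1}g=0$, and $J_{z_1}$ inserts $z_1$ in all possible places. Order
the monomials of each length lexicographically, with $z_1$ as the largest
letter. Suppose that $m$ is the largest monomial of a nonzero homogeneous
component of $g$. Then $\langle J_{z_1}g,z_1m\rangle$ is a positive integer
multiple of $\langle g,m\rangle$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
The map $\nu\mapsto\beta_\nu$ is a homeomorphism from $\cD(k)$ onto $\fM$. So we
may write $\Phi_k(\nu)=L_k(\beta_\nu)$, with $L_k:\fM\to\fM$ continuous. Let
$\delta\in\cD(k)$ vanish on all nonconstant monomials. It is tracial, and we have
$\beta_\delta=0$ and $C_\delta=I_\delta=\id$.

Taking $\mu_1=\mu_2=\delta$ in \eqref{eq:conv} shows that $L_k$ is additive.
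Next let $\mu$ be tracial. By Lemma~\ref{lem:cum},
$(\mu,\delta)\boxplus_c(\delta,\nu)=(\mu,\nu')$ with
$\beta_{\nu'}=C_\mu\beta_\nu$, while
$(\mu,0)\boxplus_B(\delta,\Phi_k(\nu))=(\mu,I_\mu\Phi_k(\nu))$. Hence
\begin{equation}\label{eq:L}
L_kC_\mu=I_\mu L_k\qquad\text{for all tracial }\mu .
\end{equation}

Being additive and continuous, $L_k$ is real-linear, and each coefficient of
$L_kR$ depends on finitely many coefficients of $R$. The antilinear part $L^-$
of $L_k$ also satisfies \eqref{eq:L}. For $\mu=1+\lambda z_1$, the coefficients
of $L^-C_\mu R$ are polynomials in $\bar\lambda$, and those of $I_\mu L^-R$ are
polynomials in $\lambda$. So they are constant, and $L^-=0$ by
Lemma~\ref{lem:fixed}. Thus $L_k$ is complex-linear. Since $C_\mu z_i=z_i$, the
same lemma gives $L_kz_i=0$.

There is a unique linear map $\Delta^{(k)}:\bC^k\to\bC^k\otimes\bC^k$ such that
$(\Delta^{(k)})^*(z_iz_j)$ is the component of degree $1$ of $L_k(z_iz_j)$, for
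all $i,j$. Put $K_k=L_k-(\Delta^{(k)})^*$. By Theorem~\ref{thm:main}, $K_k$
satisfies \eqref{eq:L}. It also vanishes on the $z_i$. We must show that
$K_k=0$.

Fix $n$ and $i,j\le n$. For homogeneous $f\in\cP$, let $E_df$ be the component
of degree $\deg f+d$ of $K_n(z_ifz_j)$. We check that $E_d$ is an intertwiner.
By \eqref{eq:CA} and \eqref{eq:L},
\[
K_n\bigl(z_i(A_{1+a}f)z_j\bigr)=I_{1+a}K_n(z_ifz_j)
\]
for every cyclic $a$. Multiply the component of degree $m$ of $a$ by
$\lambda^m$, for all $m$. Then compare the coefficients of $\lambda^e$ in degree
$\deg f+d+e$, for all $e\ge0$. This gives $E_dA_{1+a}f=I_{1+a}E_df$.

By the choice of $\Delta^{(n)}$ we have $E_11=0$. Proposition~\ref{prop:rigid}
now shows that
\begin{equation}\label{eq:K}
\langle K_n(z_ifz_j),g\rangle=0
\end{equation}
for all monomials $f,g$ whose lengths add up to at most $n-2$.

Finally, let $n\ge k$ and let $R$ be a polynomial in $z_1,\ldots,z_k$. By
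consistency, $L_kR$ is obtained from $L_nR$ by setting
$z_{k+1}=\cdots=z_n=0$. For $R$ of degree $2$, this says that $\Delta^{(k)}$ is
the compression of $\Delta^{(n)}$ to the first $k$ coordinates. By
\eqref{eq:Delta}, $(\Delta^{(k)})^*R$ is then obtained from $(\Delta^{(n)})^*R$
in the same way, for every $R$. So
$\langle K_kR,g\rangle=\langle K_nR,g\rangle$ for all monomials $g$ in
$z_1,\ldots,z_k$. Taking $n$ large in \eqref{eq:K}, we see that $K_k$ vanishes
on polynomials. By continuity $K_k=0$, that is, $\Phi_k=\Psi_{\Delta^{(k)}}$.

The map $\Delta$ is determined by the first moments
$\Psi_\Delta(\nu)(X_i)=\sum_{a,b}c_i^{ab}\beta_\nu(X_b,X_a)$. This gives the
uniqueness of $\Delta$ and the last assertion of the theorem.
\end{proof}

\end{document}
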